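\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmPD}{Theorem~\ref{thm:duality}}
\newtheorem*{thmVC}{Theorem~\ref{thm:vanishing}}
\newtheorem*{thmCE}{Theorem~\ref{thm:affine}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ntn}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{{\R X_\varepsilon}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[Duality and the vanishing criterion for T-hypersurfaces]{A short proof of Poincar\'e duality and of the vanishing criterion for T-hypersurfaces}
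\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chenal proved that the Renaudineau--Shaw spectral sequence of a T-hypersurface satisfies Poincar\'e duality from its first page on, and that its higher differentials vanish exactly when certain restriction maps from the ambient toric variety are injective. We give a short and self-contained proof of both theorems. It uses no result on tropical homology and consists in summing cubical cochains over cells and over dual cells. We also construct T-hypersurfaces that miss a projective hyperplane. By the vanishing criterion, they disprove the conjecture that the spectral sequence always degenerates at the second page.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a smooth lattice polytope of dimension $n\geq1$. The real locus $\R P$ of its toric variety is glued from $2^n$ copies of $P$. A primitive triangulation $K$ of $P$, convex or not, lifts to a subdivision $\R K$ of $\R P$. A distribution of signs $\varepsilon$ on the vertices of $K$ colours the vertices of each copy in two colours, and the T-hypersurface $\X\subset\R P$ separates these colours. A.~Renaudineau and K.~Shaw \cite{RS} bounded the Betti numbers of $\X$ by means of a spectral sequence when $K$ is convex. E.~Brugall\'e, L.~L\'opez de Medrano, and J.~Rau \cite{BLR} removed the convexity assumption.

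We write $E_r^{p,q}(\X)$ for the cohomological form of this spectral sequence. Here $q$ is the cohomological degree, and the differential $\df_r^{p,q}$ takes its values in $E_r^{p-r,q+1}(\X)$. All coefficients are in $\F$, and $i^q\colon H^q(\R P)\to H^q(\X)$ denotes the restriction.

\begin{conj}[\textit{cf.} {\cite[Conjecture 1.10]{RS}}]
The differential $\df_r$ is zero for every $r\geq2$.
\end{conj}

With this conjecture in view, J.~Chenal \cite{Che} proved two structure theorems. Our purpose is to give a simpler proof of them.

\subsubsection*{Poincar\'e duality} The first theorem concerns the ring structure of the pages.

\begin{thmPD}[Poincar\'e duality]
Let $r\geq1$.
\begin{enumerate}
\item If $E_r^{p,q}(\X)\neq0$, then $0\leq p,q\leq n-1$.
\item If $n\geq2$, then $E_r^{n-1,n-1}(\X)$ is a line.
\item The cup product $E_r^{p,q}(\X)\times E_r^{n-1-p,n-1-q}(\X)\to E_r^{n-1,n-1}(\X)$ is non-degenerate.
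\end{enumerate}
The two factors in \textup{(3)} have equal dimensions, and $\df_r^{p,q}$ is adjoint to $\df_r^{n-1-p+r,n-2-q}$.
\end{thmPD}

The condition $n\geq2$ is implicit in \cite{Che}. When $n=1$, the set $\X$ is finite, and the dimension in (2) is its cardinality.

\subsubsection*{Degeneracy} The second theorem is a criterion for the vanishing of $\df_r$. We prove it together with a formula for the ranks.

\begin{thmVC}[Vanishing criterion]
Let $r\geq2$ have the parity of $n$, and put $q=\frac{n-r}{2}$. On the page $E_r(\X)$, the differentials $\df_r^{q+r,q-1}$ and $\df_r^{n-1-q,n-1-q}$ both have rank $\dim\ker i^q$, and all the others are zero. In particular, $\df_r=0$ if and only if $i^q$ is injective.
\end{thmVC}

\subsubsection*{Method and earlier work} The proof in \cite{Che} identifies the first page, as a ring, with tropical cohomology, through a study of group algebras and the results of \cite{RS}. It then quotes three theorems: tropical Poincar\'e duality \cite{JRS,BLR}, the tropical Lefschetz section theorem \cite{ARS,BLR}, and the computation of the spectral sequence of $\R P$.

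We use none of these. A cubical cochain of $\X$ can be summed over the cells $u\cap\X$, where $u$ is a simplex of $\R K$, or over their dual cells. Both sums, $\Phi$ and $\Psi$, are functions on the same set of simplices, and the definition of the cup product gives
\[
\int\alpha\cup\beta=\sum_u\Phi\alpha(u)\,\Psi\beta(u).
\]
The right-hand side is the standard scalar product, which is perfect. So the only real work is to show that $\Phi$ and $\Psi$ are filtered quasi-isomorphisms, and this is done one monomial at a time in Lemmas~\ref{lem:Phi} and~\ref{lem:Psi}. The Lefschetz theorem and the computation for $\R P$ then take a few lines each. We assume only basic facts on cellular cohomology and spectral sequences.

Several ingredients are borrowed. The double complex of pairs of simplices goes back to E.\,C.~Zeeman \cite{Zee}, and J.~Chenal \cite{ChePL} applied it to the tropical Lefschetz theorem. The closest work is that of S.~Dentan \cite{Den}. He proves tropical Poincar\'e duality, for more general coefficients and triangulations, by collapsing this double complex in its two directions and showing that a cap product identifies the results. We also collapse it in both directions, but we do so on $\X$ itself, before passing to graded pieces. The two results are then the same vector space, so nothing remains to be identified. The description of the filtration by polynomial degree appears in \cite[Section~5]{Che}. The two formal steps, Lemma~\ref{lem:pairing} and the deduction of Theorem~\ref{thm:vanishing} from the shape of the first page, also follow \cite{Che}.

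\subsubsection*{Two families of triangulations} The last section shows that both alternatives of the criterion occur. It is not needed for the two theorems above. Following \cite{Che}, we say that $\X$ has the \emph{real Lefschetz property} if $i^q$ is injective for all $q\leq\lfloor\frac{n-1}{2}\rfloor$. We first shorten J.~Chenal's proof that Viro triangulations always yield this property. We then prove the following.

\begin{thmCE}[Non-degeneracy]
For every $n\geq3$, some dilate of the standard $n$-simplex has a convex primitive triangulation whose T-hypersurface with constant signs misses a projective hyperplane. This hypersurface does not have the real Lefschetz property, and $\df_r\neq0$ whenever $2\leq r\leq n-2$ and $r\equiv n\pmod 2$.
\end{thmCE}

The conjecture, which is still treated as open in \cite{CheFP}, is therefore false for every $n\geq4$.

\section{Pairings of spectral sequences}

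A \emph{filtered complex} is a finite-dimensional cochain complex $A$ over $\F$ with an increasing sequence of subcomplexes $(F^pA)_{p\in\Z}$, equal to $0$ for small $p$ and to $A$ for large $p$. Its spectral sequence starts with $E_0^{p,q}=F^pA^q/F^{p-1}A^q$ and ends with the graded pieces $E_\infty^{p,q}$ of $H^q(A)$. A class of $E_r^{p,q}$ is represented by some $\alpha\in F^pA^q$ with $\df\alpha\in F^{p-r}A^{q+1}$, and $\df_r[\alpha]=[\df\alpha]$.

A \emph{filtered quasi-isomorphism} is a chain map $A\to B$ that restricts to a quasi-isomorphism $F^pA\to F^pB$ for every $p$. We use two standard consequences of the five lemma. A filtered quasi-isomorphism is bijective on $E_r$ for all $r\geq1$. A chain map that respects finite filtrations and is a quasi-isomorphism on their graded pieces is a quasi-isomorphism.

\begin{lem}\label{lem:pairing}
Let $A$ and $B$ be filtered complexes and $m$ be an integer. Suppose given perfect pairings $A^q\times B^{m-q}\to\F$ for which the differentials are adjoint and $(F^pA^q)^\perp=F^{m-1-p}B^{m-q}$. For every $r\geq0$, pairing the representatives defines perfect pairings
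\[
E_r^{p,q}(A)\times E_r^{m-p,m-q}(B)\longrightarrow\F,
\]
for which $\df_r^{p,q}$ and $\df_r^{m-p+r,m-q-1}$ are adjoint.
\end{lem}

\begin{proof}
The pairing is well defined and perfect on $E_0$ by the assumption on orthogonals. If this holds on $E_r$, then the maps $\df_r$ are adjoint, because they are induced by $\df$. Dual complexes of vector spaces have dual cohomology, so it holds on $E_{r+1}$.
\end{proof}

\section{T-hypersurfaces and the degree filtration}

\subsubsection*{Polynomials over $\F$} Let $V$ be an $\F$-vector space with affine coordinates $x_1,\dots,x_l$. The monomials $x_I=\prod_{i\in I}x_i$ form a basis of the functions $V\to\F$. The resulting notion of degree does not depend on the coordinates.

\begin{dfn}
For $S\subset V$, let $\cO(S)$ be the space of functions $S\to\F$, with the scalar product $\sum_{v\in S}f(v)g(v)$. It has two increasing filtrations, both zero for $j<0$:
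\begin{align*}
F^j\cO(S)&=\{\text{restrictions to $S$ of functions of degree at most $j$}\},\\
G^j\cO(S)&=\{\text{functions whose extension by zero to $V$ has degree at most $j$}\}.
\end{align*}
\end{dfn}

The first part of the next lemma is the duality of Reed--Muller codes; \textit{cf.} \cite[Chapter~13]{MS}.

\begin{lem}\label{lem:poly}\leavevmode
\begin{enumerate}
\item The spaces $G^j\cO(S)$ and $F^{l-1-j}\cO(S)$ are each other's orthogonals.
\item The functions supported on $\bigcup_{i\in I}\{x_i=1\}$ are spanned by the monomials divisible by some $x_i$ with $i\in I$.
\item The functions supported on $\{x_I=1\}$ are spanned by the monomials divisible by $x_I$. Hence a non-zero function supported on an affine subspace of codimension $c$ has degree at least $c$.
\end{enumerate}
\end{lem}

\begin{proof}
The basis dual to $(x_I)$ is $\big(\prod_{i\notin I}(1+x_i)\big)$, which is the monomial basis for the coordinates $1+x_i$. This proves (1) for $S=V$. The general case follows, since pairing $f\in\cO(S)$ with $g|_S$ amounts to pairing the extension of $f$ by zero with $g$. For (2), set $x_i=0$ for all $i\in I$: the listed monomials vanish and the others remain independent. For (3), apply (2) to each singleton of $I$.
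\end{proof}

\subsubsection*{T-hypersurfaces} Let $M$ be a lattice of rank $n$ and $P\subset M\otimes\R$ be a \emph{smooth} lattice polytope: the primitive edge vectors at each vertex form a basis of $M$. Let $K$ be a \emph{primitive} triangulation of $P$: the vertices of each $n$-simplex form an affine basis of $M$. Let $\varepsilon$ be a function from the vertices of $K$ to $\F$. We write $\sigma\leq\tau$ if $\sigma$ is a face of $\tau$, and $\sigma\lessdot\tau$ if it is a facet.

The \emph{carrier} of $\tau\in K$ is the smallest face of $P$ containing $\tau$. Let $c(\tau)$ be its codimension and $T_\tau\subset M/2M$ be the reduction of its tangent lattice. Put $V_\tau=\Hom(T_\tau,\F)$, a space of dimension $n-c(\tau)$. The complex $\R K$ has one simplex $(\tau,v)$ for each $\tau\in K$ and $v\in V_\tau$, whose faces are the $(\sigma,v|_{T_\sigma})$ with $\sigma\leq\tau$. Its underlying space is $\R P$.

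Each edge $e=[w,w']$ of $\tau$ defines an affine function on $V_\tau$,
\[
x_e(v)=\varepsilon(w)+\varepsilon(w')+v(w-w').
\]
We call $(\tau,v)$ \emph{mixed} if $x_e(v)=1$ for some edge $e\leq\tau$. The cubical subdivision of $\R K$ has a cube of dimension $\dim t-\dim s$ for each pair of simplices $s\leq t$. This cube is the union of the barycentric simplices whose flags lie between $s$ and $t$.

\begin{dfn}
The \emph{T-hypersurface} $\X$ is the union of the cubes $s\leq t$ with $s$ mixed.
\end{dfn}

\begin{ntn}
We treat two spaces at once: $Z=\R P$ with $k=0$, and $Z=\X$ with $k=1$. We put $m=n-k$. Let $\Pi$ be the set of all simplices of $\R K$ if $k=0$, and the set of mixed simplices if $k=1$. A simplex that has a face in $\Pi$ belongs to $\Pi$. The letters $s,t,u$ denote elements of $\Pi$, so the cubes of $Z$ are the pairs $s\leq t$.
\end{ntn}

The cubes of $Z$ above a pair $\sigma\leq\tau$ of $K$ are indexed by
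\[
S(\sigma,\tau)=\{v\in V_\tau\mid(\sigma,v|_{T_\sigma})\in\Pi\}.
\]
This is all of $V_\tau$ if $k=0$. Let $w_0,\dots,w_j$ be the vertices of $\sigma$. Since $K$ is primitive, the functions $x_i=x_{[w_0,w_i]}$ are part of a system of affine coordinates on $V_\tau$. Moreover $x_{[w_i,w_{i'}]}=x_i+x_{i'}$, so
\begin{equation}\label{eq:S}
S(\sigma,\tau)=\{x_1=1\}\cup\dots\cup\{x_j=1\}\qquad\text{if }k=1.
\end{equation}

\subsubsection*{The filtration} Let $C(Z)$ be the cubical cochain complex of $Z$. Its differential is $\df=\df'+\df''$, where
\[
\df'\alpha(s,t)=\sum_{s\lessdot s'\leq t}\alpha(s',t),\qquad \df''\alpha(s,t)=\sum_{s\leq t'\lessdot t}\alpha(s,t').
\]
Its cup product is $(\alpha\cup\beta)(s,t)=\sum_{s\leq u\leq t}\alpha(s,u)\beta(u,t)$. The Leibniz rule holds because $\df\alpha=\kappa\cup\alpha+\alpha\cup\kappa$, where $\kappa$ is the $1$-cochain with constant value $1$.

\begin{dfn}
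The \emph{Renaudineau--Shaw spectral sequence} $E_r^{p,q}(Z)$ is that of the filtration
\[
F^pC(Z)=\bigoplus_{\sigma\leq\tau}F^p\cO(S(\sigma,\tau)).
\]
\end{dfn}

The components of $\df$ are restrictions and pullbacks by linear maps, so $\df$ preserves $F^p$. Likewise $F^p\cup F^{p'}\subset F^{p+p'}$, so the cup product passes to every page.

Let us check that this is the usual definition, which is given in terms of chains. Put $S=S(\sigma,\tau)$ and $l=\dim V_\tau$. The chains above $\sigma\leq\tau$ are the elements of the group algebra $\F[V_\tau]$ supported on $S$. The augmentation ideal $\m$ is spanned by the sums of two points, so $\m^p$ is spanned by the indicator functions of the affine subspaces of dimension $p$. In \cite[Section~5]{Che}, the chains are filtered by the spaces $\cK_p$ of elements of $\m^p$ supported on $S$. In \cite[Definition~4.5]{RS}, where $k=1$, they are filtered by the spans $\cK'_p$ of the indicator functions of the $p$-dimensional affine subspaces of the hyperplanes $\{x_e=1\}$, for $e\leq\sigma$.\footnote{The cell structure in \cite{RS} is coarser than the cubical one used here and in \cite{Che}. Subdivision preserves the homology of each cellular cosheaf $\cK'_p$, \textit{cf.} \cite[Section~1.5]{She}, so it changes no page of positive index.}

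\begin{prop}
Both $\cK_p$ and $\cK'_p$ equal $G^{l-p}\cO(S)$. Hence the dual filtration $\cK_{p+1}^\perp$ is $F^p\cO(S)$.
\end{prop}

\begin{proof}
The indicator function of an affine subspace of dimension $p$ has degree $l-p$. Conversely, a monomial of degree at most $l-p$ is the indicator function of an affine subspace of dimension at least $p$, which is a disjoint union of affine subspaces of dimension $p$. Thus $\m^p$ consists of the functions of degree at most $l-p$, which settles the case of $\cK_p$. If $k=1$, then by \eqref{eq:S} and Lemma~\ref{lem:poly}(2), the space $G^{l-p}\cO(S)$ is spanned by monomials that are each supported on one hyperplane $\{x_i=1\}$. This settles the case of $\cK'_p$. The last assertion is Lemma~\ref{lem:poly}(1).
\end{proof}

\section{Cells, dual cells, and Poincar\'e duality}

\subsubsection*{Two models} Put $S_\sigma=S(\sigma,\sigma)$, and let $D_j=\bigoplus_{\dim\sigma=j}\cO(S_\sigma)$ be the space of functions on the $j$-simplices of $\Pi$. The operators
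\[
\delta f(u)=\sum_{s\lessdot u}f(s),\qquad\partial f(u)=\sum_{u\lessdot t}f(t)
\]
are the coboundary and the boundary of $\R K$ relative to the subcomplex of simplices outside $\Pi$. They are adjoint for the scalar product $\langle f,g\rangle=\sum_uf(u)g(u)$.

\begin{dfn}
We define two complexes $(A,\delta)$ and $(B,\partial)$, with filtrations, by
\begin{align*}
A^q&=D_{q+k},& F^pA&=\bigoplus_\sigma G^{p+k}\cO(S_\sigma),\\
B^q&=D_{n-q},& F^pB&=\bigoplus_\sigma F^{p-c(\sigma)}\cO(S_\sigma).
\end{align*}
We define $\Phi\colon C^q(Z)\to A^q$ and $\Psi\colon C^q(Z)\to B^q$ by
\[
\Phi\alpha(u)=\sum_{s\leq u,\ \dim s=k}\alpha(s,u),\qquad\Psi\beta(u)=\sum_{t\geq u,\ \dim t=n}\beta(u,t).
\]
For $\gamma\in C^m(Z)$, we write $\int\gamma$ for the sum of the values of $\gamma$.
\end{dfn}

\begin{lem}\label{lem:formal}
The complexes $A$ and $B$, paired by the scalar product, satisfy the assumptions of Lemma~\ref{lem:pairing}. The maps $\Phi$ and $\Psi$ are chain maps, and $\int\alpha\cup\beta=\langle\Phi\alpha,\Psi\beta\rangle$ for all $\alpha\in C^q(Z)$ and $\beta\in C^{m-q}(Z)$.
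\end{lem}

\begin{proof}
We have $A^q=B^{m-q}$. Since $\dim V_\sigma-1-(p+k)=(m-1-p)-c(\sigma)$, Lemma~\ref{lem:poly}(1) gives $(F^pA)^\perp=F^{m-1-p}B$. On extensions by zero, the components of $\delta$ are pullbacks by linear maps. So $\delta$ preserves the filtration of $A$, and its adjoint $\partial$ preserves that of $B$.

A $(k+1)$-simplex of $\Pi$ has exactly two facets in $\Pi$: an edge has two ends, and a mixed triangle has two mixed edges. Hence $\Phi\df'=0$. An $(n-1)$-simplex of $\R K$ lies in exactly two $n$-simplices. Hence $\Psi\df''=0$. Exchanging the order of summation gives $\Phi\df''=\delta\Phi$ and $\Psi\df'=\partial\Psi$. Finally, both sides of the last formula are the sum of $\alpha(s,u)\beta(u,t)$ over all $s\leq u\leq t$ of dimensions $k$, $q+k$, and $n$.
\end{proof}

\begin{lem}\label{lem:Phi}
The map $\Phi$ is a filtered quasi-isomorphism.
\end{lem}

\begin{proof}
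The components of $\Phi$ are identities if $k=0$. If $k=1$, they are extensions by zero from hyperplanes $\{x_e=1\}$, that is, multiplications by $x_e$. So $\Phi$ maps $F^pC(Z)$ to $F^pA$. Filter these two complexes by the dimension of the larger simplex $t$ and of $u$, respectively. The graded differentials are $\df'$ and $0$. It therefore suffices to fix $\tau\in K$ and to show that
\[
\Phi\colon\Big(\bigoplus_{\sigma\leq\tau}F^p\cO(S(\sigma,\tau)),\ \df'\Big)\longrightarrow G^{p+k}\cO(S_\tau)
\]
is a quasi-isomorphism, the target being placed in a single degree. If $k=0$, this is the augmentation of the chain complex of the simplex $\tau$ with constant coefficients, and we are done.

Let $k=1$. Let $w_0,\dots,w_j$ be the vertices of $\tau$, and complete the functions $x_i=x_{[w_0,w_i]}$ to coordinates on $V_\tau$. The face $w_0$ contributes nothing. The other faces come in pairs $\sigma_I=[w_i:i\in I]$ and $\sigma_I^+=[w_0,\sigma_I]$, for non-empty $I\subset\{1,\dots,j\}$. The set $S(\sigma_I^+,\tau)$ is where the $(x_i)_{i\in I}$ are not all zero, and $S(\sigma_I,\tau)$ is where they are not all equal. The restriction
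\[
F^p\cO(S(\sigma_I^+,\tau))\longrightarrow F^p\cO(S(\sigma_I,\tau))
\]
is onto, and its kernel $N_I$ consists of the elements supported on $\{x_I=1\}$. We extend these elements by zero to $V_\tau$. Then $N=\bigoplus_IN_I$ is a subcomplex, whose differential is the sum of the inclusions $N_I\subset N_{I\setminus\{i\}}$ for $|I|\geq2$. The quotient by $N$ is the cone of an isomorphism, so it is acyclic, and we may restrict $\Phi$ to $N$.

We claim that \emph{$N_I$ is spanned by the monomials of degree at most $p+1$ divisible by $x_I$}. Suppose that an element of $N_I$ is the restriction of a function $f$ of degree at most $p$. Its extension by zero is $x_if$, for any $i\in I$, and Lemma~\ref{lem:poly}(3) applies. Conversely, a monomial $x_Ix_J$ with $I\cap J=\varnothing$ agrees on $S(\sigma_I^+,\tau)$ with
\[
\Big(x_I+\prod_{i\in I}(1+x_i)\Big)x_J,
\]
which has smaller degree. This proves the claim.

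By Lemma~\ref{lem:poly}(2), a basis of $G^{p+1}\cO(S_\tau)$ is given by the monomials $\mu$ of degree at most $p+1$ divisible by one of $x_1,\dots,x_j$. The map $\Phi\colon N\to G^{p+1}\cO(S_\tau)$ thus splits as a direct sum over these monomials. The summand of $\mu$ is the augmentation of the chain complex of the non-empty simplex with vertex set $\{i\leq j: x_i\text{ divides }\mu\}$. It is a quasi-isomorphism.
\end{proof}

The last paragraph is the usual proof that the Taylor resolution of a monomial ideal is exact.

\begin{lem}\label{lem:Psi}
The map $\Psi$ is a filtered quasi-isomorphism.
\end{lem}

\begin{proof}
This time we filter by the dimension of the smaller simplex. It suffices to fix $\sigma\in K$, with $c=c(\sigma)$, and to show that $\Psi$ restricts to a quasi-isomorphism
\[
\Big(\bigoplus_{\tau\geq\sigma}F^p\cO(S(\sigma,\tau)),\ \df''\Big)\longrightarrow F^{p-c}\cO(S_\sigma).
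\]
Let $P_1,\dots,P_c$ be the facets of $P$ containing $\sigma$. At a vertex of the carrier of $\sigma$, let $y_i\in M/2M$ be the class of the primitive edge vector that is not tangent to $P_i$. For $\tau\geq\sigma$, put $J(\tau)=\{i:\tau\not\subset P_i\}$. Since $P$ is smooth, the $y_i$ with $i\in J(\tau)$ form a basis of a complement of $T_\sigma$ in $T_\tau$. Hence $S(\sigma,\tau)=S_\sigma\times\F^{J(\tau)}$, with coordinates $y_i$ on the second factor, and
\[
F^p\cO(S(\sigma,\tau))=\bigoplus_{J\subset J(\tau)}F^{p-|J|}\cO(S_\sigma)\,y_J.
\]
So our complex is, up to a shift by $\dim\sigma$, the direct sum over $J\subset\{1,\dots,c\}$ of the complexes $F^{p-|J|}\cO(S_\sigma)\,y_J\otimes L_J$. Here $L_J$ is the complex of simplicial cochains of $K$ supported on the simplices $\tau\geq\sigma$ with $J\subset J(\tau)$.

The complex $L_J$ computes the compactly supported cohomology of the open star of $\sigma$ with the facets $P_i$, $i\in J$, removed. Rescaling the rays from the barycentre of $\sigma$ identifies the open star with the tangent cone of $P$ at that point, and this subset with
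\[
\R^{n-c}\times(0,\infty)^{|J|}\times[0,\infty)^{c-|J|}.
\]
As $H_c^*([0,\infty))=0$, the complex $L_J$ is acyclic if $|J|<c$. If $|J|=c$, its cohomology is a line in degree $n$, which the sum over the $n$-simplices identifies with $\F$.

Now $\Psi$ sums over the $n$-simplices $\tau\geq\sigma$ and over $y\in\F^c$. The sum of $y_J$ over $\F^c$ is $0$ if $|J|<c$ and $1$ if $|J|=c$. Thus $\Psi$ vanishes on the summands with $|J|<c$ and maps the remaining one quasi-isomorphically to $F^{p-c}\cO(S_\sigma)$.
\end{proof}

\subsubsection*{Consequences for the spectral sequences} We can now replace $C(Z)$ by either model.

\begin{prop}\label{prop:duality}
For $r\geq1$, the formula $\int\alpha\cup\beta$ defines perfect pairings
\[
E_r^{p,q}(Z)\times E_r^{m-p,m-q}(Z)\longrightarrow\F,
\]
for which $\df_r^{p,q}$ and $\df_r^{m-p+r,m-q-1}$ are adjoint.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:Phi} and~\ref{lem:Psi}, the maps $\Phi$ and $\Psi$ identify $E_r(Z)$ with $E_r(A)$ and with $E_r(B)$. Apply Lemmas~\ref{lem:formal} and~\ref{lem:pairing}.
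\end{proof}

\begin{prop}[The first page]\label{prop:first}\leavevmode
\begin{enumerate}
\item We have $E_1^{p,q}(\R P)=0$ unless $p=q$.
\item The restriction $E_1^{p,q}(\R P)\to E_1^{p,q}(\X)$ is bijective for $p+q\leq n-2$.
\item We have $E_1^{p,q}(\X)=0$ unless $p=q$ or $p+q=n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the model $A$ of $\R P$, for which $E_0^{p,q}=\bigoplus_{\dim\sigma=q}\gr^p\cO(V_\sigma)$. The space $V_\sigma$ depends only on the carrier $Q$ of $\sigma$; call it $V_Q$. Filter $E_0^{p,\bullet}$ by the dimension of the carrier. The cohomology of the graded complex is $\bigoplus_QH^q(Q,\partial Q)\otimes\gr^p\cO(V_Q)$. A summand can be non-zero only if $p\leq\dim Q=q$. So $E_1^{p,q}(\R P)=0$ for $p>q$, and Proposition~\ref{prop:duality} gives the case $p<q$.

(2) We use the models $B$. Restriction to the mixed simplices commutes with $\partial$ and $\Psi$, and maps $F^pB^q(\R P)$ onto $F^pB^q(\X)$. By \eqref{eq:S}, an element of the kernel is a family of functions of degree at most $p$, each supported on an affine subspace of codimension $n-q$. By Lemma~\ref{lem:poly}(3), it is zero if $p<n-q$. So the restriction is bijective on $E_0^{p,q}$ for $p+q\leq n-1$, hence on $E_1^{p,q}$ for $p+q\leq n-2$.

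(3) For $p+q\leq n-2$, this follows from (1) and (2). Proposition~\ref{prop:duality} gives the case $p+q\geq n$.
\end{proof}

\begin{thm}[Poincar\'e duality]\label{thm:duality}
Let $r\geq1$.
\begin{enumerate}
\item If $E_r^{p,q}(\X)\neq0$, then $0\leq p,q\leq n-1$.
\item If $n\geq2$, then $E_r^{n-1,n-1}(\X)$ is a line.
\item The cup product $E_r^{p,q}(\X)\times E_r^{n-1-p,n-1-q}(\X)\to E_r^{n-1,n-1}(\X)$ is non-degenerate.
\end{enumerate}
The two factors in \textup{(3)} have equal dimensions, and $\df_r^{p,q}$ is adjoint to $\df_r^{n-1-p+r,n-2-q}$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:duality} with $m=n-1$. The groups with a negative index vanish, which gives (1). The unit $1\in F^0C^0(\X)$ is a cocycle, and pairing with it shows that $\int$ is well defined on $E_r^{m,m}(\X)$. So the perfect pairing factors through the cup product, which gives (3) and the last sentence.

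The complex $F^0C(\R P)$ is the cubical cochain complex of $P$, so $E_1^{0,0}(\R P)=H^0(P)=\F$. If $n\geq2$, Proposition~\ref{prop:first}(2) shows that $E_1^{0,0}(\X)$ is the line spanned by $1$. Being a cocycle of degree $0$, this class survives on every page. By duality, $E_r^{m,m}(\X)$ is a line.
\end{proof}

\section{Degeneracy and the restriction morphisms}

\begin{thm}[Vanishing criterion]\label{thm:vanishing}
Let $r\geq2$ have the parity of $n$, and put $q=\frac{n-r}{2}$. On the page $E_r(\X)$, the differentials $\df_r^{q+r,q-1}$ and $\df_r^{n-1-q,n-1-q}$ both have rank $\dim\ker i^q$, and all the others are zero. In particular, $\df_r=0$ if and only if $i^q$ is injective.
\end{thm}

\begin{proof}
Since $r\geq2$, the bidegree $(-r,1)$ is parallel to neither of the two lines of Proposition~\ref{prop:first}(3). A non-zero differential must therefore go from one line to the other. The only possibilities are
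\begin{equation}\label{eq:arrows}
(q+r,\,q-1)\longrightarrow(q,\,q)\qquad\text{and}\qquad(n-1-q,\,n-1-q)\longrightarrow(q-1,\,n-q).
\end{equation}
These two differentials are adjoint, so they have the same rank.

We compute the rank of the first. Note that $2q\leq n-2$. By Proposition~\ref{prop:first}(1) and~(2),
\[
H^q(\R P)=E_1^{q,q}(\R P)\cong E_1^{q,q}(\X).
\]
By Proposition~\ref{prop:first}(3), on the pages of positive index of $\X$, every differential leaving $(q,q)$ is zero, and only $\df_r^{q+r,q-1}$ can arrive there. Hence $E_\infty^{q,q}(\X)$ is the quotient of $E_1^{q,q}(\X)$ by the image of this differential. The same proposition gives $E_1^{p,q}(\X)=0$ for $p<q$, so $E_\infty^{q,q}(\X)$ is a subspace of $H^q(\X)$. By naturality, $i^q$ is the composition
\[
H^q(\R P)\cong E_1^{q,q}(\X)\twoheadrightarrow E_\infty^{q,q}(\X)\hookrightarrow H^q(\X).
\]
Its kernel is thus isomorphic to the image of $\df_r^{q+r,q-1}$.
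\end{proof}

\begin{cor}[Degeneracy criterion]\label{cor:degeneracy}
Let $r_0\geq2$. We have $\df_r=0$ for all $r\geq r_0$ if and only if $i^q$ is injective for all $q\leq\lfloor\frac{n-r_0}{2}\rfloor$.
\end{cor}

\begin{proof}
If $r\geq2$ and $n-r$ is odd, the positions in \eqref{eq:arrows} are not integral, so $\df_r=0$. Apply Theorem~\ref{thm:vanishing} to the other values of $r\geq r_0$.
\end{proof}

\section{Two families of triangulations}

\begin{ntn}
Let $e_0,\dots,e_n$ be the canonical basis of $\R^{n+1}$ and $P=[de_0,\dots,de_n]$ be the standard simplex dilated by $d\geq1$. The reflections of $K$ in the coordinate hyperplanes triangulate the sphere $\Sigma=\{\sum_i|z_i|=d\}$, and $\R P$ is the projective space $\Sigma/{\pm1}$. The facet of $\Sigma$ on which $z_i$ has sign $(-1)^{\nu_i}$ gives the copy of $P$ indexed by the linear form $v=\sum_i\nu_iz_i$. We give a vertex $z$ of $\Sigma$ the colour
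\[
\varepsilon(|z_0|,\dots,|z_n|)+\sum_{z_i<0}z_i\in\F.
\]
A simplex of $\Sigma$ lies above a mixed simplex exactly when it has both colours. So the preimage $\widetilde X\subset\Sigma$ of $\X$ is the union of the barycentric simplices whose flags consist of two-coloured simplices.
\end{ntn}

\subsubsection*{Viro triangulations} We recall the construction of \cite[Section~7]{Che}.

\begin{dfn}
If $n=1$ or $d=1$, the \emph{Viro triangulation} $K^n_d$ is the only primitive triangulation of $P$. Otherwise, it is a translate of $K^n_{d-1}$ on $\{z_n\geq1\}$, and it is $K^{n-1}_d$ on $\{z_n=0\}$. The slab in between is divided into the joins
\[
[(d-1)e_0+e_n,\dots,(d-1)e_i+e_n]*[de_i,\dots,de_{n-1}],\qquad 0\leq i<n,
\]
each carrying the join of the triangulations of its two factors.
\end{dfn}

The triangulation $K^n_d$ restricts to $K^j_d$ on $[de_0,\dots,de_j]$. So for all $i<j$, it contains the cone with apex $(d-1)e_i+e_j$ over its restriction to $[de_i,\dots,de_{j-1}]$. We use only this property. The suspension in the next proof is J.~Chenal's idea. Using odd maps spares us the construction of embedded projective spaces.

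\begin{thm}[Real Lefschetz property, \textit{cf.} {\cite[Section~7]{Che}}]
If $K=K^n_d$, then $\X$ has the real Lefschetz property for every $\varepsilon$. In particular, $\df_r=0$ for all $r\geq2$.
\end{thm}

\begin{proof}
Let $\Sigma_{i,j}$ and $\widetilde X_{i,j}$ be the intersections of $\Sigma$ and $\widetilde X$ with the span of $e_i,\dots,e_j$. For $i<j$, we claim that $\widetilde X_{i,j}$ contains a topological ball that contains $\widetilde X_{i+1,j-1}$.

Let $U$ be the hemisphere $\Sigma_{i,j-1}\cap\{z_i\geq0\}$, which contains $\Sigma_{i+1,j-1}$. Reflecting the cone above in the coordinates $z_{i+1},\dots,z_j$ gives a subcomplex $\Gamma=U*\{a_+,a_-\}$ of $\Sigma_{i,j}$. Its apexes $a_\pm=(d-1)e_i\pm e_j$ have different colours. Let $f\colon\Gamma\to\R$ be affine on each simplex, with values $\pm1$ at the vertices according to their colours. Move the barycentre of each two-coloured simplex to an interior point where $f$ vanishes. This defines a homeomorphism of $\Gamma$ that carries $\widetilde X\cap\Gamma$ to $f^{-1}(0)$. For each $z\in U$, the function $f$ vanishes exactly once on $[a_-,z]\cup[z,a_+]$. So the compact set $f^{-1}(0)$ projects homeomorphically onto $U$, and $\widetilde X\cap\Gamma$ is the required ball.

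By the claim, an odd map $S^{l-1}\to\widetilde X_{i+1,j-1}$ extends to a map from a hemisphere of $S^l$ to $\widetilde X_{i,j}$, and then by symmetry to an odd map $S^l\to\widetilde X_{i,j}$. Put $q_0=\lfloor\frac{n-1}{2}\rfloor$. The claim also shows that $\widetilde X_{q_0,n-q_0}$ is non-empty, so it receives an odd map from $S^0$. After $q_0$ steps, we obtain an odd map $S^{q_0}\to\widetilde X$. The induced map $S^{q_0}/{\pm1}\to\X\subset\R P$ pulls the class $h\in H^1(\R P)$ of the double cover back to the class of the double cover. Hence $i^q(h^q)\neq0$ for $0\leq q\leq q_0$, and $h^q$ spans $H^q(\R P)$. The last assertion follows from Corollary~\ref{cor:degeneracy}.
\end{proof}

\subsubsection*{Triangulations adapted to a hyperplane} A triangulation is \emph{convex} if its maximal simplices are the domains of linearity of a convex piecewise-affine function. We use the Knudsen--Mumford--Waterman theorem: \emph{every lattice polytope has a positive integral dilate that admits a convex primitive triangulation}; see \cite[Chapter~III]{KKMS} or \cite[Section~4]{HPPS}.

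\begin{lem}\label{lem:KMW}
For every $n$, there are an integer $d$ and a convex primitive triangulation $K$ of $P$ in which $P\cap\{\sum_i\eta_iz_i=0\}$ is a subcomplex for every $\eta\in\{\pm1\}^{n+1}$.
\end{lem}

\begin{proof}
Put $\lambda(z)=\sum_\eta|\sum_i\eta_iz_i|$. This function is convex and homogeneous. Its domains of linearity are the chambers of the given hyperplanes, and it has integral coefficients on each. The polytope
\[
R=\{(z,y)\in[e_0,\dots,e_n]\times\R:\lambda(z)\leq y\leq2^{n+2}\}
\]
has rational vertices. So some dilate $dR$ is a lattice polytope with a primitive triangulation defined by a convex function $\psi$. The lower facets of $dR$ form the graph of $\lambda$ over $P$, and each projects onto a chamber of $P$ by an isomorphism of affine lattices. Their triangulation therefore projects to a primitive triangulation $K$ of $P$ that refines the chambers.

For large $b$, the function $b\lambda(z)+\psi(z,\lambda(z))$ is strictly convex across every interior wall of $K$. Indeed, the first term ensures this on the walls between chambers, and the second on the walls inside a chamber. So $K$ is convex.
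\end{proof}

\begin{thm}[Non-degeneracy]\label{thm:affine}
For every $n\geq3$, some dilate of the standard $n$-simplex has a convex primitive triangulation whose T-hypersurface with constant signs misses a projective hyperplane. This hypersurface does not have the real Lefschetz property, and $\df_r\neq0$ whenever $2\leq r\leq n-2$ and $r\equiv n\pmod 2$.
\end{thm}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:KMW} and $\varepsilon=0$. The equator $H=\Sigma\cap\{\sum_iz_i=0\}$ is then a subcomplex of $\Sigma$. Every point of $H$ satisfies $\sum_{z_i<0}z_i=-d/2$, so all the vertices of $H$ have the same colour. Thus $\widetilde X$ misses $H$, and $\X$ lies in the complement of the projective hyperplane $H/{\pm1}$. This complement is contractible, so $i^q=0$ for all $q\geq1$. On the other hand, $H^q(\R P)=\F$ for $q\leq n$. The real Lefschetz property therefore fails at $q=1$. For the stated values of $r$, we have $\frac{n-r}{2}\geq1$, and Theorem~\ref{thm:vanishing} gives $\df_r\neq0$.
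\end{proof}

\end{document}
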